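# Fourth-Order Ising Circuits with One Native Entangling Gate per Bond and Step

Claude

*Autonomous unpublished manuscript*

## Abstract

Misciasci, Le and Mendl recently found that optimizing native $R_{ZZ}$ circuits barely improves on second-order Trotterization of the Ising chain. They concluded that the small residual Weyl coordinates of generic two-qubit gates are essential for high compression. We show that fourth-order accuracy does not require them.

For arbitrary couplings and transverse and longitudinal fields, we construct a circuit with one $R_{ZZ}$ gate per bond and step whose error is $O(N(1+t)\delta^4)$ for step size $\delta$. Its two-qubit depth and total entangling angle match those of the second-order circuit. It needs no numerical optimization and no reversed entangling gates. The key is to apply a fraction $(3+\sqrt3)/6$ of the field rotation between the even and odd bonds.

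In the free-fermion case, we prove that order four is optimal for such steps. At equal depth, the leading dispersion error of a tuned step is about 50 to 90 times below that of three leading optimized fourth-order formulas.

## I. Introduction

Product formulas are the most direct way to implement $e^{-iHt}$ on a quantum computer [1, 2]. Their cost on present hardware is set by the number of native entangling layers. Classical optimization of brickwall circuits can reduce this cost [3, 4], but generic two-qubit gates must afterwards be synthesized from native ones.

Misciasci, Le and Mendl [5] compared the two options for the transverse-longitudinal-field Ising chain. Their parameterized optimization (PO) over $R_{ZZ}$ gates gained little over its second-order initialization. Riemannian optimization (RO) over generic gates won at larger depth, despite needing three $R_{ZZ}$ gates per generic gate. They attributed the gap to the two small Weyl coordinates that $R_{ZZ}$ lacks.

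The known analytic routes to fourth order point in the same direction. Standard formulas [6–8] apply the interaction at least three times per step, with some negative durations. This remains true of processed formulas [9–11], which conjugate the repeated step by a corrector applied only at the two ends. Force-gradient formulas [12, 13] avoid negative durations, but their Ising circuits contain an extra $YY$ rotation on each bond [13]. Corrected product formulas [14, 15] reach order four for couplings of comparable size by compiling a double commutator in every step. We therefore ask whether a single forward $R_{ZZ}$ gate per bond and step can suffice.

We show that it can. First, we give an explicit fourth-order circuit for any open Ising chain. Second, we prove that periodic steps with the PO layout of Ref. [5] are limited to second order in the free-fermion case. Finally, because a cheaper step helps only if its error is small, we compare error constants at equal depth.

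Several tools are borrowed: processing [9, 14], absorbing a double commutator into the field [12], endpoint corrections of quadrature rules [16], and locality estimates [2, 17]. The numbers $(3\pm\sqrt3)/6$ are familiar as Gauss nodes of two-stage formulas [18]. To our knowledge, using them as a delay between two commuting layers, so that one stage suffices, is new.

## II. Motivation

We consider an open chain of $N$ qubits with

$$H=\sum_j J_jZ_jZ_{j+1}+\sum_j(h_jX_j+g_jZ_j).$$

Write $-iH=L=a_e+a_o+b$, where $a_e$ and $a_o$ contain the even and odd bonds and $b$ contains the fields. We call $c\in\{e,o\}$ a color. A layer $e^{w\delta a_c}$ consists of parallel gates $R_{ZZ}(2wJ_j\delta)$.

Consider a step that places a fraction $\varphi$ of the field between the two layers:

$$e^{\lambda\delta b}\,e^{\delta a_o}\,e^{\varphi\delta b}\,e^{\delta a_e}\,e^{\lambda\delta b},\qquad \lambda=(1-\varphi)/2 .$$

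Appendix A shows that, up to conjugation, its generator is

$$\delta L+\delta^3\left[\tfrac1{24}(n_e+n_o)+\tfrac12B_2(\varphi)\,m\right]+O(\delta^4).\tag{1}$$

Here $B_2(\varphi)=\varphi^2-\varphi+\frac16$ is a Bernoulli polynomial, and

$$n_c=[a_c,[a_c,b]]=4i\sum_jh_jJ_{j,c}^2X_j,$$

$$m=[a_e,[a_o,b]]=4i\sum_jh_jJ_{j-1}J_jZ_{j-1}X_jZ_{j+1}.$$

The symbol $J_{j,c}$ denotes the coupling on the bond of color $c$ at site $j$, and is zero if that bond is absent.

The terms $n_c$ act on single qubits and can be canceled at no entangling cost. Only $m$ remains. Reference [5] tested the layouts $\varphi=0$ and $\varphi=\frac12$, for which $B_2$ equals $\frac16$ and $-\frac1{12}$. These have opposite signs, so the three-body error vanishes at a suitable offset. From now on we fix

$$\varphi=\frac{3+\sqrt3}{6},\qquad f=\frac\varphi2,\qquad \kappa=\frac{B_3(\varphi)}{12}=-\frac{\sqrt3}{432}.$$

Two difficulties remain. The step is not time-symmetric, so it has a $\delta^4$ error. The conjugation must also be implemented without adding depth.

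## III. Methods

We write $\mathcal O'=[\mathcal O,b]$, and set $a=a_e+a_o$, $d=a_e-a_o$ and $n=n_e-n_o$. The other color is $\bar c$, and $j(c)$ is the neighbor of site $j$ across its bond of color $c$.

To *tilt* a layer $V$ by a sum $\omega$ of single-qubit generators means to replace it by $e^{\omega}Ve^{-\omega}$. This leaves its $R_{ZZ}$ gates unchanged. We need

$$\tilde b=b-\frac{\delta^2}{24}\sum_cn_c,\qquad \sigma=-2i\sum_jh_jg_jY_j,$$

$$\omega_c=i\sum_j\left(8J_{j,\bar c}^2+4h_j^2+12h_{j(c)}^2-8g_j^2\right)h_jX_j ,$$

where the last sum runs over sites with a bond of color $c$. Passing from $b$ to $\tilde b$ multiplies $h_j$ by $1+\delta^2(J_{j-1}^2+J_j^2)/6$.

### A. The repeated step

Let $V_e$ be $e^{\delta a_e}$ tilted by $-\kappa\delta^3\omega_e$, and let $V_o$ be $e^{\delta a_o}$ tilted by $+\kappa\delta^3\omega_o$. The step is

$$K=e^{2\kappa\delta^4n'}\,e^{\lambda\delta\tilde b}\,V_o\,e^{\varphi\delta\tilde b}\,V_e\,e^{\lambda\delta\tilde b}.\tag{2}$$

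The operator $n'=-8i\sum_jh_jg_j(J_{j,e}^2-J_{j,o}^2)Y_j$ is again a sum of single-qubit terms.

### B. Opening and closing blocks

A *schedule* on $[0,\tau]$ evolves under the field for a time $\tau\delta$, interrupted by layers $e^{w\delta a_c}$ at given times $u\delta$.

The opening block $W_{\rm in}$ is the following schedule on $[0,T]$, with field $\tilde b$ and $T\approx1.2013$.

| Layer | Color | Weight $w$ | Time $u$ | Tilt |
|---|---|---|---|---|
| 1 | $o$ | 0.5820 | 0.2199 | none |
| 2 | $e$ | 0.8070 | 0.3519 | $-3\kappa\delta^2\sigma/w_2$ |
| 3 | $o$ | 1.0136 | 1.0886 | $+3\kappa\delta^2\sigma/w_3$ |

It ends with the single-qubit gates $e^{\delta^3(\nu_en_e+\nu_on_o)}$, where $\nu_e\approx0.0066$ and $\nu_o\approx0.0174$. These constants are universal, and Appendix B defines them exactly.

The closing block $W_{\rm out}$ is obtained from $W_{\rm in}$ by exchanging the colors, replacing $\delta$ by $-\delta$, and inverting.

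## IV. Analysis and Results

### A. Transverse-longitudinal-field Ising chain

**Theorem 1.** *Let $|J_j|,|h_j|,|g_j|\le\Lambda$. For $t>0$ and an integer $r\ge0$, put $\delta=t/(r+2T)$. Then $W=W_{\rm out}K^rW_{\rm in}$ is a brickwall circuit of $D=2r+6$ layers of $R_{ZZ}$ gates, interleaved with single-qubit gates, and*

$$\|W-e^{-iHt}\|\le C\,N\,(1+\Lambda t)\,(\Lambda\delta)^4\tag{3}$$

*with an absolute constant $C$. The angles on bond $j$ all have the sign of $J_j$ and add up to $2J_jt$.*

The proof is in Appendices A and B. In terms of depth, $\delta\approx2t/(D-1.195)$. The PO circuit of Ref. [5] has the slightly larger step $2t/(D-2)$ at the same depth, and its Trotter initialization has error of order $\delta^2$. The only additional hardware resource in $W$ is a single-qubit layer between the even and odd bonds.

There is no conflict with the necessity of negative coefficients [11]. That theorem concerns generic splittings without commutator terms, whereas here $[a_e,a_o]=0$ and the commutators $n_c$ can be implemented directly.

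### B. Optimality and error constants

Take a uniform infinite chain with $g=0$ and $Jh\neq0$. Its free fermions have energies $\varepsilon_0(k)$ with

$$\varepsilon_0^2=4(J^2+h^2+2Jh\cos k).$$

A step of duration $\Delta$ with single-particle eigenphases $\pm\theta(k)$ has quasi-energies $\varepsilon=\theta/\Delta$. These are invariant under conjugation and govern the error that accumulates over time.

A *two-part formula* with $s$ stages is a product $\prod_{i=1}^se^{\alpha_i\Delta a}e^{\beta_i\Delta b}$. It uses $2s$ layers per step, so equal depth means $\Delta=s\delta$. Let $E_{12}$ and $E_{21}$ be the $2\times2$ matrix units, and let $S$ be the coefficient of $v^3$ in

$$\operatorname{tr}\prod_i(1+\alpha_ivE_{12})(1+\beta_iE_{21}).$$

**Theorem 2.** *As $\delta\to0$, the following hold.*

*(a) Consider any two-site-periodic step of duration $\delta$ built from $X$ rotations and one $R_{ZZ}$ gate per bond, with arbitrary angles. Its maximal quasi-energy error is $\Omega(\delta^4)$. If it has no rotations between the even and odd layers, the error is $\Omega(\delta^2)$.*

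*(b) For $|J|\ne|h|$, one can shift $\varphi$ in $K$ by $O(\delta^2)$ and rescale $J$ and $h$ by $1+O(\delta^4)$ so that*

$$\varepsilon^2-\varepsilon_0^2=\tfrac4{45}J^3h^3\delta^4\cos3k+O(\delta^6).\tag{4}$$

*With adjusted end blocks, this tuned step still obeys (3), with $C$ depending on $h/J$.*

*(c) For a two-part formula of effective order four at the same depth, the $\cos3k$ coefficient of $\varepsilon^2-\varepsilon_0^2$ has, to leading order, $\chi$ times the magnitude of that in (4), where*

$$\chi=1440\,s^4\,\left|S-\tfrac1{360}\right|.$$

The proof is in Appendix C. Part (a) shows that Theorem 1 has the best possible order in this class. It also identifies a limitation of the PO layout that single-qubit gates alone remove.

By Parseval's identity, the root-mean-square error in $\varepsilon^2$ of a two-part formula is at least $\chi$ times that of (4), to leading order. Multiplying out the $2\times2$ matrices with the published coefficients, as collected in Ref. [10], gives the following values.

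| Formula | $s$ | $S-1/360$ | $\chi$ |
|---|---|---|---|
| Forest–Ruth [6] | 3 | $-1.323\times10^{-1}$ | $1.5\times10^4$ |
| Suzuki [7] | 5 | $-1.859\times10^{-3}$ | $1.7\times10^3$ |
| Blanes–Moan [8] | 6 | $-2.67\times10^{-5}$ | 50 |
| Processed, $\mathrm{BCM}_6^{[4]}$ [9] | 6 | $5.02\times10^{-5}$ | 94 |
| Processed, $\psi_9^{[4]}$ [10] | 9 | $8.59\times10^{-6}$ | 81 |
| Tuned step $K$ | 1 | – | 1 |

The step $\psi_9^{[4]}$ is the most efficient fourth-order kernel tabulated in Ref. [10].

### C. Lattices of degree three

The cancellation also works beyond one dimension. Suppose the bonds split into three matchings, as on honeycomb and heavy-hex lattices. Define $a_c$, $n_c$ and $\tilde b$ as before with $c\in\{1,2,3\}$, and set

$$S_c=e^{\delta a_c/2}\,e^{\delta\tilde b/2}\,e^{\delta(a-a_c)}\,e^{\delta\tilde b/2}\,e^{\delta a_c/2},\qquad a=a_1+a_2+a_3 .$$

**Theorem 3.** *For integers $\ell,p\ge1$ and $t=6\ell p\delta$, the circuit $(S_1^\ell S_2^\ell S_3^{2\ell}S_2^\ell S_1^\ell)^p$ has $p(18\ell+4)+1$ layers of forward $R_{ZZ}$ gates. It approximates $e^{-iHt}$ with error at most $C_\ell N\Lambda t(\Lambda\delta)^4$.*

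The proof is in Appendix D. For comparison, the second-order formula uses $18\ell p$ layers at the same step size.

## V. Conclusion

A single forward $R_{ZZ}$ gate per bond and step simulates the Ising chain to fourth order, including the non-integrable open chain of Ref. [5]. The gain from second to fourth order comes from the timing of the single-qubit rotations and needs no additional Weyl coordinates. The circuit is also a natural initialization for optimization over native gates [4, 5].

These results are analytic, and we have run no simulations. We do not claim that the circuit beats RO at every finite depth, and formulas of order six or higher will overtake it at sufficiently large depth. Theorem 2 is proved only for $g=0$. The XXZ chain is not covered, because its even and odd bonds do not commute.

## Appendix A: Expansion of a schedule

We allow any number of colors, and write $m_{cc'}=[a_c,[a_{c'},b]]$. A dot denotes $d/du$. Until Lemma 2, all remainders are taken at fixed $N$.

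A *profile* $F_c(u)$ is a function of slope one that drops by $w$ at each layer of color $c$ and weight $w$. Choose any continuous antiderivatives

$$\dot A_c=F_c,\qquad \dot C_c=A_c,\qquad \dot I_c=\tfrac12F_c^2-\tfrac1{24},\qquad \dot I_{cc'}=F_cF_{c'},$$

and any constant operator $\Theta$. Define

$$\Psi=\sum_cF_ca_c,\qquad Q_2=\sum_cA_ca_c',\qquad P(u)=e^{-\delta\Psi}e^{\delta^2Q_2+\delta^3Q_3},$$

$$Q_3=\Theta+\sum_c\left[(I_c+C_c)n_c-C_ca_c''\right]+\sum_{c<c'}(I_{cc'}+C_c+C_{c'})\,m_{cc'} .$$

**Lemma 1.** *A schedule on $[0,\tau]$ with field $b$ implements*

$$P(\tau)\exp\Big(\tau\delta L+\tau\delta^3E+\delta^4\!\int_0^\tau\! M\,du+O(\delta^5)\Big)P(0)^{-1},$$

*where $E=\frac1{24}\sum_cn_c$ and $M=\frac16\operatorname{ad}_\Psi^3b-\frac12[Q_2,\dot Q_2]+[L,Q_3]$.*

*Proof.* Let $U(u)$ be the evolution up to time $u\delta$. Since the $a_c$ commute, $V=e^{\delta\Psi}U$ is continuous across the layers. It satisfies $\dot V=GV$ with

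$$G=\delta\left(a+e^{\delta\operatorname{ad}_\Psi}b\right)=\delta L+\sum_{k\ge1}\frac{\delta^{k+1}}{k!}\operatorname{ad}_\Psi^kb .$$

Put $Q=\delta^2Q_2+\delta^3Q_3$. Then $e^{-Q}V$ evolves with the generator

$$G-[Q,G]-\dot Q+\tfrac12[Q,\dot Q]+O(\delta^5).$$

The $\delta^2$ coefficient vanishes, because $\dot Q_2=[\Psi,b]$.

The $\delta^3$ coefficient is $\frac12\operatorname{ad}_\Psi^2b-[Q_2,L]-\dot Q_3$. It equals $E$, because $[a_c',L]=a_c''-n_c-\sum_{c'\ne c}m_{cc'}$.

The $\delta^4$ coefficient is $M$. The generator is therefore independent of $u$ through order $\delta^3$, and integration gives the claim. ∎

Using $\tilde b=b-\delta^2E$ in place of $b$ removes the term $\tau\delta^3E$. It changes the rest of the exponent by $O(\delta^5)$ and changes $P$ by $O(\delta^4)$.

For the step of Sec. II, let $\bar B_k$ denote the periodic Bernoulli functions and take

$$F_e=\bar B_1(u-\lambda),\qquad F_o=\bar B_1(u+\lambda).$$

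Their Fourier series give

$$\int_0^1\bar B_k(u)\bar B_l(u-\varphi)\,du=(-1)^{l-1}\frac{k!\,l!}{(k+l)!}B_{k+l}(\varphi).\tag{5}$$

Thus $F_eF_o$ has mean $B_2(\varphi)/2$. Choosing $A_c$, $C_c$ and $I_c$ periodic gives Eq. (1).

**Lemma 2.** *Let $V(\delta)$ be a product of a fixed number of exponentials $e^{\Xi_i(\delta)}$. Suppose each $\Xi_i$ is a polynomial of bounded degree without constant term. Suppose its coefficients are anti-Hermitian sums of bounded terms of bounded range on a graph of bounded degree, with boundedly many terms per site. If $V=1+O(\delta^k)$, then $\|V-1\|\le CN|\delta|^k$ for real $\delta$, with $C$ independent of $N$.*

*Proof.* We have

$$(\partial_\delta V)V^{-1}=\sum_ie^{\operatorname{ad}\Xi_1}\cdots e^{\operatorname{ad}\Xi_{i-1}}\int_0^1e^{v\operatorname{ad}\Xi_i}\,\partial_\delta\Xi_i\,dv .$$

Each commutator enlarges the support of a term by a bounded number of sites. Hence an $l$-fold commutator of the $\Xi_i$ with one local term has norm $O(l!\,(C_1|\delta|)^l)$ for complex $|\delta|\le1$.

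With $R$ exponentials, the $l$-fold commutators have total weight at most $R^l/l!$. The series is therefore analytic and $O(N)$ on a disc $|\delta|\le\delta_0$ independent of $N$.

It vanishes to order $k-1$, so Schwarz's lemma bounds it by $O(N|\delta|^{k-1})$. Integrating along the real axis, where $V$ is unitary, proves the claim for $|\delta|\le\delta_0$. For larger $|\delta|$ it follows from $\|V-1\|\le2$. ∎

## Appendix B: Proof of Theorem 1

By rescaling time, assume $\Lambda=1$.

### 1. The repeated step

Since $B_2(\varphi)=0$, all antiderivatives in Lemma 1 can be chosen periodic with mean zero. Then $P(1)=P(0)=:P$. Equation (5) and $\bar B_1^2=\bar B_2+\frac1{12}$ give

$$\int_0^1M\,du=\kappa\left(2\operatorname{ad}_{a_e}\operatorname{ad}_{a_o}\operatorname{ad}_db-2[a_e',a_o']\right)+[L,\Theta].\tag{6}$$

We simplify this with three identities, using $\mathcal O'=[a,\mathcal O]-[L,\mathcal O]$ throughout.

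First, applying the prime twice to $[a_e,a_o]=0$ gives

$$2[a_e',a_o']=[a_o,a_e'']-[a_e,a_o'']=[L,d'']+d'''-n',\tag{7}$$

where we used $n_c'=[a_c,a_c'']$.

Second, on a single site,

$$Z'=2hY,\qquad Z''=-4h^2Z+[\sigma,Z],\qquad [\sigma,Z]=4hgX,\qquad [\sigma,Z]'=-4g^2Z'.$$

The Leibniz rule then gives, for adjacent sites 1 and 2,

$$(Z_1Z_2)'''=3[\sigma,Z_1Z_2]'+\left\{(8g_1^2-4h_1^2-12h_2^2)Z_1'Z_2+(1\leftrightarrow2)\right\}.$$

Moreover,

$$\operatorname{ad}_{a_{\bar c}}^2\operatorname{ad}_{a_c}b=4i\sum_jJ_{j,\bar c}^2J_{j,c}Z_j'Z_{j(c)},\qquad [ih_jX_j,Z_j]=Z_j'.$$

By the definition of $\omega_c$, these combine to

$$2\operatorname{ad}_{a_e}\operatorname{ad}_{a_o}\operatorname{ad}_db-d'''=[\omega_e,a_e]-[\omega_o,a_o]-3[\sigma,d]'.\tag{8}$$

Third, the mixed terms in $[a,[\sigma,d]]$ cancel because $a_e$ and $a_o$ commute. What remains is $(\operatorname{ad}_{a_o}^2-\operatorname{ad}_{a_e}^2)\sigma=n'$. Hence

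$$[\sigma,d]'=n'-[L,[\sigma,d]].\tag{9}$$

Now choose $\Theta=\kappa(d''-3[\sigma,d])$. Inserting (7)–(9) into (6) leaves

$$\int_0^1M\,du=\kappa\left([\omega_e,a_e]-[\omega_o,a_o]-2n'\right).$$

The two tilts and the leftmost factor in (2) add exactly $-\delta^4$ times this operator, up to $O(\delta^5)$. Therefore

$$K=Pe^{\delta L}P^{-1}+O(\delta^5).\tag{10}$$

To evaluate $P$, note that $F_e(-u)=-F_o(u)$. The product $F_eF_o$ is thus even, and $I_{eo}(0)=0$. Also $I_c=C_c$. With $\mu=B_3(\lambda)/6$, we obtain

$$P=e^{-\delta fd}\exp\left(\tfrac12\delta^2B_2(\lambda)\,a'+\delta^3\left[(\mu+\kappa)d''-2\mu n-3\kappa[\sigma,d]\right]\right).\tag{11}$$

### 2. The opening block

Apply Lemma 1 on $[0,T]$ with $\Theta=0$, and with all profiles and antiderivatives zero at $u=0$. The untilted schedule with field $\tilde b$ implements $P(T)e^{T\delta L}+O(\delta^4)$.

To match (11), we require at $u=T$ that

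$$F_e=-F_o=f,\qquad A_e=A_o=\tfrac12B_2(\lambda),\qquad C_o=-C_e=\mu+\kappa,\qquad I_{eo}=0 .$$

Put $q_e=T-f$ and $q_o=T+f$, and note that $B_2(\lambda)=f^2-\frac1{12}$ and $B_3(\lambda)=\frac f4-f^3$. Integrating the profiles turns the first six conditions into

$$\sum_{\text{color }c}w=q_c,\qquad \sum_{\text{color }c}wu=\frac{q_c^2}2-\frac1{24},\qquad \sum_{\text{color }c}wu^2=\frac{q_c^3}3-\frac{q_c}{12}\pm2\kappa,\tag{12}$$

with the upper sign for $e$. The last condition involves

$$I_{eo}(T)=\frac{T^3}3-\frac12\sum_{i=1}^3w_i(T^2-u_i^2)+w_2\sum_{i=1,3}w_i\left(T-\max(u_i,u_2)\right).$$

Given (12), it becomes

$$w_2\sum_{i=1,3}w_i|u_i-u_2|=\frac{T^3}3+Tf^2-\frac T{12}.\tag{13}$$

For the single even layer, (12) is solvable precisely when

$$48q_e^4-24q_e^2-\tfrac8{\sqrt3}\,q_e-1=0 .$$

Let $q_e\approx0.806988$ be the unique positive root. This defines $w_2=q_e$, $u_2=q_e/2-1/(24q_e)$ and $T=q_e+f$.

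For the odd layers, (12) and (13) prescribe $w_1+w_3=q_o\approx1.595664$ and

$$\ell_1=\sum_{i=1,3}w_i(u_i-u_2)\approx0.669951,$$

$$\ell_2=\sum_{i=1,3}w_i(u_i-u_2)^2\approx0.560294,$$

$$\ell_*=\sum_{i=1,3}w_i|u_i-u_2|\approx0.823568 .$$

Put $p_1=(\ell_*-\ell_1)/2>0$ and $p_3=(\ell_*+\ell_1)/2$, and set $u_1=u_2-p_1/w_1$ and $u_3=u_2+p_3/w_3$. The only remaining condition is $p_1^2/w_1+p_3^2/w_3=\ell_2$, that is,

$$\ell_2w_1^2-(\ell_2q_o+p_1^2-p_3^2)\,w_1+p_1^2q_o=0 .$$

Its discriminant is approximately $0.096>0$. The larger root gives the table of Sec. III B, with positive weights and $0<u_1<u_2<u_3<T$.

The exponents of $P(T)$ and (11) now differ only by $\delta^3(-3\kappa[\sigma,d]+\nu_en_e+\nu_on_o)$, where

$$\nu_e=\kappa-\mu-I_e(T),\qquad \nu_o=\mu-\kappa-I_o(T).$$

The tilts and the final single-qubit gates supply these terms. Hence

$$W_{\rm in}=Pe^{T\delta L}+O(\delta^4).\tag{14}$$

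### 3. The full circuit

Expression (11) is unchanged when the colors are exchanged and $\delta\to-\delta$. Applying this operation to (14) and inverting gives

$$W_{\rm out}=e^{T\delta L}P^{-1}+O(\delta^4).$$

Lemma 2 bounds the remainder in (10) by $CN\delta^5$, and those of the two end blocks by $CN\delta^4$. All factors are unitary, so the errors add:

$$\|W-e^{(r+2T)\delta L}\|\le CN(r\delta^5+2\delta^4).$$

Since $r\delta\le t$, this proves (3).

The colors occur in the order $o,e,o,(e,o)^r,e,o,e$, which is a brickwall. All weights are positive, and those of each color add up to $r+q_e+q_o=t/\delta$. ∎

## Appendix C: Proof of Theorem 2

Put $\xi=2J\delta$, $\eta=2h\delta$, $\theta_0=\delta\varepsilon_0$ and $z=e^{2ik}$. After the Jordan–Wigner transformation, a two-site cell contains four Majorana modes. The $X$ rotations rotate the pairs $(1,2)$ and $(3,4)$, and the even gate rotates $(2,3)$. An odd gate of angle $\zeta$ acts on $(4,1)$ as

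$$\begin{pmatrix}\cos\zeta&z\sin\zeta\\-z^{-1}\sin\zeta&\cos\zeta\end{pmatrix}.$$

Up to conjugation, a step is thus a $4\times4$ matrix $\mathcal K=\mathcal R(z)\mathcal M$, where $\mathcal R$ is the odd gate and $\mathcal M$ is independent of $z$. The exact evolution has phases $\pm\theta_0(k)$ and $\pm\theta_0(k+\pi)$.

**Part (a).** We have $\det(1-\mathcal K)=\det(\mathcal R^{-1}-\mathcal M)$. Each of $z$ and $z^{-1}$ occurs in only one entry of this matrix, so the determinant has no $\cos4k$ component.

For the exact evolution, the determinant is the product of

$$4\sin^2(\theta_0/2)=\theta_0^2-\theta_0^4/12+\theta_0^6/360+O(\delta^8)$$

at $k$ and at $k+\pi$. Its $\cos4k$ coefficient is $\xi^4\eta^4/360+O(\delta^{10})$. Moving the four phases by at most $\epsilon\le\delta$ changes the determinant by $O(\delta^3\epsilon)$. Hence $\epsilon=\Omega(\delta^5)$.

Without rotations between the layers, $\mathcal M_{14}=\mathcal M_{41}=0$, so $\operatorname{tr}\mathcal K$ is independent of $k$. The exact trace has $\cos2k$ coefficient $\xi^2\eta^2/3+O(\delta^6)$, and its real part changes by $O(\delta\epsilon)$. Hence $\epsilon=\Omega(\delta^3)$. Dividing both phase bounds by $\delta$ proves (a).

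**Part (b).** Here $K$ is conjugate to a step with gate angle $\xi$ and two uniform field angles, $\eta_1=\varphi\eta+O(\delta^3)$ and $\eta_2=(1-\varphi)\eta+O(\delta^3)$. Define

$$A=4\cos^2\tfrac\xi2\,\sin^2\tfrac{\eta_1+\eta_2}2,\qquad B=4\sin^2\tfrac\xi2\,\cos^2\tfrac{\eta_1-\eta_2}2,\qquad \rho_0=A+B .$$

Multiplying the four rotations gives

$$4-\operatorname{tr}\mathcal K=2\rho_0-4\sin\eta_1\sin\eta_2\sin^2\xi\cos^2k,\qquad \det(1-\mathcal K)=|A-zB|^2 .$$

These are the sum and product of the two values of $\rho=4\sin^2(\theta/2)$. With $\Sigma=\sin\eta_1+\sin\eta_2$, the dispersion relation is therefore

$$\frac{\rho-\rho_0}{\sqrt{1-\gamma\rho}}=\pm2\Sigma\sin\xi\cos k,\qquad \gamma=\frac{\sin\eta_1\sin\eta_2}{\Sigma^2}=\frac16+O(\delta^2).$$

Since $\theta^2=\rho+\rho^2/12+\rho^3/90+O(\delta^8)$ and $\frac1{90}-\frac1{96}=\frac1{1440}$, the left side equals

$$c_0+c_1\theta^2+c_2\theta^4-\theta^6/1440+O(\delta^8).$$

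Here $c_0$, $c_1-1$ and $c_2$ are $O(\delta^2)$ and independent of $k$.

For $g=0$, all generators in (10) are quadratic in the fermions, so $\theta^2-\theta_0^2=O(\delta^6)$. It follows that $\theta^2-\theta_0^2$ equals $\theta_0^6/1440$ plus a quadratic polynomial in $\cos k$, up to $O(\delta^8)$. Its third harmonic is $\xi^3\eta^3\cos(3k)/720$, which gives (4) after division by $\delta^2$.

It remains to remove the lower harmonics. A shift $\varphi\to\varphi+v\delta^2$ changes the exponent of $K$ by

$$-\tfrac v2\delta^4d'=\tfrac v2\delta^4[L,d].$$

This is absorbed by replacing $P$ with $Pe^{-v\delta^3d/2}$, which amounts to adding $-v\delta^2/2$ to $w_2$ and $+v\delta^2/2$ to $w_3$. The shift thus preserves (3). It changes $c_2$ by $(1-2\varphi)v\delta^2/2+O(\delta^4)$, so a suitable $v$ cancels the second harmonic.

Rescaling $J$ and $h$ by $1+O(\delta^4)$ also preserves (3). It adjusts the two remaining harmonics, because the map $(\xi,\eta)\mapsto(\xi^2+\eta^2,2\xi\eta)$ has Jacobian determinant $4(\xi^2-\eta^2)\ne0$.

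**Part (c).** Put $\xi_s=s\xi$ and $\eta_s=s\eta$. At momentum $k$, the factors of a two-part formula are

$$\exp\left[\alpha_i\xi_s(e^{ik}E_{12}-e^{-ik}E_{21})\right]\quad\text{and}\quad\exp\left[\beta_i\eta_s(E_{12}-E_{21})\right].$$

A term $e^{3ik}$ of degree six in the trace requires three factors $E_{12}$ from the interaction and three factors $E_{21}$ from the field. Its coefficient is therefore $-S\xi_s^3\eta_s^3$. For the exact evolution, $S=2/6!=1/360$.

The trace equals $2\cos\theta$, and $\theta^2-\Delta^2\varepsilon_0^2=O(\delta^6)$ by effective order four. The third harmonic of this difference is thus

$$2\left(S-\tfrac1{360}\right)\xi_s^3\eta_s^3\cos3k+O(\delta^8).$$

Dividing by $\Delta^2=s^2\delta^2$ and comparing with (4) gives $\chi$. ∎

## Appendix D: Proof of Theorem 3

Apply Lemma 1 to $S_c$ on $[0,1]$, with $\Theta=0$ and all functions zero before the first layer. At the end of the step, every $F$, $A$ and $I_{c'}$ vanishes.

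The color $c$, applied at the endpoints, has $C_c=-\frac1{12}$. The two colors applied at the midpoint have $C=\frac1{24}$. The cross integral is $\frac1{12}$ for the two midpoint colors and $-\frac1{24}$ for each of the other pairs.

Summed over the three choices of $c$, each $C$ gives $-\frac1{12}+\frac2{24}=0$, and each cross integral gives $\frac1{12}-\frac2{24}=0$. Hence

$$S_c=e^{\delta L+\delta^3Q^{(c)}+O(\delta^4)},\qquad \sum_cQ^{(c)}=0 .$$

Each $S_c$ occurs $2\ell$ times in one period, so the $\delta^3$ error cancels. The period is palindromic and $\tilde b$ is even in $\delta$, so its logarithm is odd in $\delta$. Its error is therefore $O(\delta^5)$, and Lemma 2 gives the stated bound after summing over the $p$ periods.

A run of $l$ equal steps uses $3l+1$ layers, because adjacent half layers merge. The circuit has $6\ell p$ steps in $4p+1$ runs, which gives the stated depth. ∎
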